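\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathbf B}
\newcommand{\Sp}{\mathbb S}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\fc}{\mathfrak c}
\newcommand{\del}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\SL}{\operatorname{SL}}

\begin{document}
\title[Supersonic rotating waves in higher dimensions]{Supersonic rotating waves and the spectrum of a mixed-type operator in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The profile of a nonlinear wave rotating with angular velocity $\alpha>1$ in the unit ball of $\R^N$ solves a Dirichlet problem for the mixed-type operator $L_\alpha=-\Delta+\alpha^2\del_\theta^2$. On the disk, such waves have been found at special velocities for which the spectrum of $L_\alpha$ is discrete. We treat all dimensions $N\ge3$. We first prove that the spectrum is the whole real line for \emph{every} $\alpha>1$, so that no such velocities exist. We then show that rotating waves exist nevertheless. For every mass, every even exponent $p\ge4$ and almost every $\alpha>1$, the equation $\del_t^2v-\Delta v+mv=|v|^{p-2}v$ has infinitely many smooth rotating waves of angular velocity $\alpha$.
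\end{abstract}
\maketitle

\section{Introduction}

Let $\B\subset\R^N$ be the unit ball, $m\in\R$ and $p>2$. This paper is concerned with real-valued solutions of
\begin{equation}\label{wave}
\del_t^2v-\Delta v+mv=|v|^{p-2}v\quad\text{in }\R\times\B,\qquad v=0\quad\text{on }\R\times\del\B
\end{equation}
of the form $v(t,x)=u(\mathcal R_{\alpha t}x)$, where $\mathcal R_\theta$ rotates the $x_1x_2$-plane by the angle $\theta$. With $\del_\theta=x_1\del_2-x_2\del_1$ and $L_\alpha=-\Delta+\alpha^2\del_\theta^2$, the profile $u$ has to satisfy
\begin{equation}\label{red}
L_\alpha u+mu=|u|^{p-2}u\quad\text{in }\B,\qquad u=0\quad\text{on }\del\B .
\end{equation}
The wave really moves only if $\del_\theta u\not\equiv0$.

These waves were introduced by K\"ubler and Weth \cite{KW}, who studied them in all dimensions for $\alpha\le1$. For $\alpha>1$ the region $x_1^2+x_2^2>\alpha^{-2}$ moves faster than the waves of the medium, and $L_\alpha$ is hyperbolic there. K\"ubler \cite{K1} treated this case on the disk. He found velocities $\alpha_n\to\infty$ for which the spectrum of $L_\alpha$ has no accumulation point, and obtained nonradial ground states for these velocities when $2<p<4$ and $m$ is large. In \cite{K2} he extended this to a countable dense set of velocities. As for the vibrating string \cite{Rab,BCN}, the variational argument needs a gap in the spectrum.

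We know of no corresponding result for $\alpha>1$ and $N\ge3$. Our first theorem shows that the basis of this approach is missing there, without exception.

\begin{theorem}\label{T1}
Let $N\ge3$. For every $\alpha>1$, the Dirichlet spectrum of $L_\alpha$ in $L^2(\B)$ is equal to $\R$.
\end{theorem}

The eigenvalues are the numbers $j_{\nu,k}^2-\alpha^2\ell^2$, where $j_{\nu,k}$ is the $k$-th positive zero of the Bessel function $J_\nu$. On the disk $\nu=\ell$, while for $N\ge3$ the three indices vary independently. Theorem \ref{T1} is therefore an analogue of the Oppenheim conjecture for a cone which is not algebraic. We deduce it from the theorems of Margulis and Ratner on ternary quadratic forms.

Small divisors are thus present for all $\alpha>1$ and all $m$. Our second theorem says that they almost never prevent existence.

\begin{theorem}\label{T2}
Let $N\ge3$, let $p\ge4$ be an even integer and let $m\in\R$. Then for almost every $\alpha>1$, problem \eqref{red} has infinitely many solutions $u\in C^\infty(\overline\B)$ with $\del_\theta u\not\equiv0$, no two of which differ by a rotation $\mathcal R_\theta$.
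\end{theorem}

There is no upper bound on $p$ and no condition on $m$. The velocity is prescribed, and it is not restricted to a Cantor set near a given linear frequency. We do not know whether the null set can be removed, and the proof does not cover nonlinearities which are not polynomials.

The solutions are built on eigenfunctions of high angular frequency $n$, concentrated within distance $n^{-1/2}$ of the plane of rotation. Each of these yields solutions on a set of velocities of measure at least $cn^{-2}$, and this is just enough to reach almost every $\alpha$. The price is that the linearized potential may be almost as large as $n^{1/3}$, whereas the eigenvalues at a fixed angular frequency have mean spacing of order one. Two new estimates deal with this. Lemma \ref{weighted} shows that, at bounded multiples of the frequency $n$, the other modes with small eigenvalues hardly feel the potential. Lemma \ref{bridge} shows that for most $\alpha$, resonant modes do not form chains leading from one scale to the next.

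Newton schemes based on the separation of resonant modes go back to Craig and Wayne \cite{CW} and, in higher dimensions, to Bourgain \cite{Bo}. The use of monotonicity of eigenvalues for the measure estimates is taken from \cite{BB,BBP}. Those papers concern intervals, tori and Zoll manifolds. In the proof of Theorem \ref{T1}, the family of lattices attached to a curve is the one considered by Elkies \cite{El}, and the tools are the nondivergence estimate of \cite{KM} and the linearization technique of \cite{DM}. General equidistribution theorems for translates of curves are proved in \cite{Y}; we only need a weak statement of this kind and prove it directly.

Section \ref{S2} collects estimates for Bessel functions and spherical harmonics, and Section \ref{S3} contains the proof of Theorem \ref{T1}. In Section \ref{S4} we study the location of the small eigenvalues. This is used in Section \ref{S5} to prove Theorem \ref{T2}.

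\section{Preliminaries}\label{S2}

From now on $N\ge3$, $p\ge4$ is even, $\beta=\frac{N-2}2$ and $\Sp=\del\B$. Let $Y$ be a spherical harmonic of degree $d$ with $\del_\theta^2Y=-\ell^2Y$; all pairs $0\le\ell\le d$ occur. Put $\nu=d+\beta$ and
\[
e_{\nu,k}(r)=\sqrt2\,r^{-\beta}J_\nu(j_{\nu,k}r)/|J_\nu'(j_{\nu,k})| .
\]
This function is normalized in $L^2(r^{N-1}dr)$. The \emph{modes} $e_{\nu,k}Y$ span $L^2(\B)$, and $L_\alpha$ is the self-adjoint operator which multiplies them by $j_{\nu,k}^2-\alpha^2\ell^2$. A function has \emph{degree} at most $D$ if it only contains harmonics with $d\le D$. Multiplication by such a function changes $\ell$ and $d$ by at most $D$.

For $0<\nu<t$ and $y=\nu/t$ let
\[
\Theta(t,\nu)=\tfrac1\pi\big(\sqrt{t^2-\nu^2}-\nu\arccos y\big),\qquad \fc(y)=\frac{3+2y^2}{12(1-y^2)^2}.
\]
Then $\Theta$ is homogeneous of degree one, and
\begin{equation}\label{dTheta}
\pi\del_t\Theta=\sqrt{1-y^2},\qquad \pi\del_\nu\Theta=-\arccos y,\qquad \pi\del_\nu^2\Theta=(t^2-\nu^2)^{-1/2}.
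\end{equation}
Define $F$, also homogeneous of degree one, by $\Theta(F(\nu,\kappa),\nu)=\kappa$. For $\nu>\frac12$, consecutive zeros of $J_\nu$ differ by more than $\pi$, by Sturm's comparison theorem.

\begin{lemma}\label{bessel}
Fix $C_0,\eta>0$. Let $\nu$ be large, $k\le C_0\nu$, $j=j_{\nu,k}$ and $y=\nu/j$.
\begin{itemize}
\item[(i)] $\Theta(j,\nu)=k-\frac14+O(1/k)$, and $|e_{\nu,k}(r)|\le e^{-c\nu}$ for $r\le y-\eta$.
\item[(ii)] If $y\le1-\eta$, then $j^2=F(\nu,k-\frac14)^2+\fc(y)+O(1/\nu)$.
\item[(iii)] If $y\le1-\eta$ and $W(r)=(|r-y|+\nu^{-2/3})^{-1/4}$, then $|e_{\nu,k}|\le CW$ and $\int_0^1e_{\nu,k}^pr^{N-1}dr\ge c\int_0^1W^pdr$.
\end{itemize}
\end{lemma}

\begin{proof}
These are classical; see \cite[Chapter 11]{Ol}. By \cite[(10.21.41)]{DLMF}, $j=t+O(1/\nu)$, where $\pi\Theta(t,\nu)=\frac23|a_k|^{3/2}=\pi(k-\frac14)+O(1/k)$ and $a_k$ is the $k$-th Airy zero. For $y\le1-\eta$, Debye's expansion \cite[(10.19.6)]{DLMF} refines this to
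\[
\Theta(j,\nu)=k-\tfrac14+\frac{3j^2+2\nu^2}{24\pi(j^2-\nu^2)^{3/2}}+O(\nu^{-2}),
\]
which gives (ii). The bounds for $e_{\nu,k}$ come from the uniform Airy expansions \cite[(10.20.4), (10.20.7)]{DLMF}. They give $|J_\nu(\nu z)|\le C\nu^{-1/2}(|z-1|+\nu^{-2/3})^{-1/4}$ for bounded $z$. For $z-1\gg\nu^{-2/3}$ the function oscillates with an amplitude of this order, and for $z$ bounded away from $1$ from below it is at most $z^{\beta}e^{-c\nu}$. They also give $|J_\nu'(j)|\ge c\nu^{-2/3}$, with $|J_\nu'(j)|\asymp\nu^{-1/2}$ if $y\le1-\eta$.
\end{proof}

Write $x=(x_1,x_2,x')$. Let $\cC_n$ be the class of functions which are even in $x_2$, invariant under $O(N-2)$ acting on $x'$, and change sign under $\mathcal R_{\pi/n}$. It is preserved by $L_\alpha$ and by $u\mapsto u^{p-1}$, and its nonzero elements depend on $\theta$. On $\Sp$ we put $\varrho=|x'|$; the surface measure is $d\theta\,dx'$. The harmonics in $\cC_n$ are
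\[
Y_a=\cos(\ell\theta)(1-\varrho^2)^{\ell/2}P_a(\varrho^2),\qquad a=(h,i),\quad \ell=nh,\quad d=\ell+2i .
\]
Here $h\ge1$ is odd, $i\ge0$, and $P_a$ is a Jacobi polynomial of degree $i$. We normalize $\|Y_a\|_{L^2(\Sp)}=n^{-\beta/2}$, so that $P_{(1,0)}\asymp1$, and we set
\[
\nu_a=d+\beta,\qquad w_a=\frac{d(d+N-2)-\ell^2}{n}\ge h(i+1),\qquad \chi=(1-\varrho^2)^n .
\]

\begin{lemma}\label{sphere}
Fix an integer $s\ge\beta$ and $H,C_0\ge1$, and let $n$ be large.
\begin{itemize}
\item[(i)] If $w_a\le n^{1/5}$, then $\|Y_a\|_\infty\le Cw_a^{\beta/2}$.
\item[(ii)] If $w_{a_1},\dots,w_{a_{p-1}}\le n^{1/5}$, then $\prod_lY_{a_l}=\sum_bc_bY_b$ with $w_b^s|c_b|\le C\prod_lw_{a_l}^s$.
\item[(iii)] If $h\le H$ and $1\le i\le C_0n$, then $\int_\Sp\chi Y_a^2\le Ci^{-1/2}\int_\Sp Y_a^2$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $Y=e^{\mathrm i\ell\theta}f(x')$ be any harmonic of degree $d$ with $|\ell|\ge n/2$ and $E:=d(d+N-2)-\ell^2\le Cn^{6/5}$. Then $E\ge|\ell|$ and
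\[
-\operatorname{div}\big((I-x'\otimes x')\nabla f\big)+\frac{\ell^2\varrho^2}{1-\varrho^2}f=Ef .
\]
We may assume that $f$ is real. At a maximum point of $|f|$ we have $\ell^2\varrho^2\le E$. On the ball of radius $E^{-1/2}$ around this point the equation is uniformly elliptic, with potential $O(E)$. The local elliptic estimate gives $\|Y\|_\infty\le CE^{\beta/2}\|Y\|_2$.

(ii) We have $-\Delta_\Sp+\del_\theta^2=-\sum X^2$, where $X$ runs through the generators $x_u\del_v-x_v\del_u$ other than $\del_\theta$. Hence $\sum\|XY\|_2^2=E\|Y\|_2^2$ for $Y$ as above. Each $X$ preserves $d$ and changes $\ell$ by at most one, so it increases $E$ by at most a bounded factor. For a product $X^\gamma$ of at most $2s$ generators it follows that
\[
\|X^\gamma Y_a\|_2\le C(nw_a)^{|\gamma|/2}n^{-\beta/2},\qquad \|X^\gamma Y_a\|_\infty\le C(nw_a)^{|\gamma|/2}w_a^{\beta/2}.
\]
Now apply $n^{-s}(-\Delta_\Sp+\del_\theta^2)^s$ to $\prod_lY_{a_l}$. Estimate the factor with the largest weight in $L^2$ and the others in $L^\infty$. The result has $L^2$-norm at most $Cn^{-\beta/2}\prod_lw_{a_l}^s$, and its coefficients are $w_b^sc_b$.

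(iii) We may assume that $i$ is large. Write $Y_a=\cos(\ell\theta)f$ and $\varrho=\sin\psi$. The function $g=(\sin\psi)^{(N-3)/2}(\cos\psi)^{1/2}f$, normalized by $\int_0^{\pi/2}g^2=1$, solves
\[
g''+qg=0,\qquad q=\nu_a^2-\frac{\ell^2-\frac14}{\cos^2\psi}-\frac{(N-3)(N-5)}{4\sin^2\psi}.
\]
Let $K^2=\nu_a^2-\ell^2\asymp ni$ and $J=[C_1/K,\,c_1K/n]$, with $C_1$ large and $c_1$ small. On $J$ we have $q\asymp K^2$ and $\int_J|q'|/q\le C$. Thus $g^2+g'^2/q$ varies by a bounded factor on $J$, and it is comparable to the mean of $g^2$ over any subinterval of length $1/K$. Therefore $g^2\le C/|J|\le C\sqrt{n/i}$ on $J$.

In the variable $K\psi\in[0,2C_1]$, the function $f$ is the regular solution of a compact family of radial equations. So the integral of $g^2$ over $[0,C_1/K]$ is bounded by a multiple of its integral over $[C_1/K,2C_1/K]$, which is $O(1/i)$. Since $\chi\le e^{-n\varrho^2}$, we get $\int\chi g^2\le C/i+Ci^{-1/2}+e^{-ci}$.
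\end{proof}

\section{Spectral Characterization}\label{S3}

We use two known results. Call $f$ \emph{good} on an interval, with constants $C,\kappa>0$, if
\[
|\{y\in J':|f(y)|<\eps\}|\le C\big(\eps/\sup\nolimits_{J'}|f|\big)^\kappa|J'|
\]
for all subintervals $J'$ and all $\eps>0$.

\begin{itemize}
\item[(A)] (\cite[Lemma 3.1, Proposition 3.4, Theorem 5.2]{KM}) Let $\mathcal V$ be a finite-dimensional space of real analytic functions. On a sufficiently short interval $J$ around a given point, all maxima of moduli of elements of $\mathcal V$ are good with the same constants. Suppose moreover that the entries of $g(y)\in\SL_3(\R)$ and of $g(y)^{-1}$ lie in $\mathcal V$, and that $\sup_J|g(y)v|$ and $\sup_J|g(y)^{-\top}v|$ are at least $c>0$ for all $v\in\Z^3\setminus\{0\}$. Then the set of $y\in J$ for which $g(y)\Z^3$ has a nonzero vector shorter than $\eps$ has measure at most $C'\eps^\kappa$, with $C'=C'(\mathcal V,J,c)$.
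\item[(B)] (\cite{Ma,Ra}) If $Q$ is a nondegenerate indefinite ternary form which is not a multiple of an integral form, and $\Gamma$ has finite index in $\SL_3(\Z)$, then $\operatorname{SO}(Q)\Gamma$ is dense in $\SL_3(\R)$.
\end{itemize}

\begin{proposition}\label{opp}
Let $\gamma:I\to\R^3$ be a real analytic curve with $\det(\gamma,\gamma',\gamma'')\ne0$ on which no nonzero quadratic form vanishes identically. Let $\Phi$ be smooth and positively homogeneous of degree two on a conic neighborhood of $\gamma(I)$, with $\Phi\circ\gamma=0$ and $\nabla\Phi\circ\gamma\neq0$. Let $v_0\in\Z^3$ be primitive. Then there is $y_*\in I$ with the following property. For each $\lambda\in\R$ there are $v_l\in v_0+4\Z^3$ such that $|v_l|\to\infty$, the direction of $v_l$ tends to that of $\gamma(y_*)$, and $\Phi(v_l)\to\lambda$.
\end{proposition}

\begin{proof}
After multiplying $\gamma$ by a positive function and possibly reversing the parameter, we may assume $\det(\gamma,\gamma',\gamma'')=1$. Let $G_T(y)\in\SL_3(\R)$ have the columns $T\gamma,\gamma',T^{-1}\gamma''$. If $u_1>0$, then
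\[
G_T(y)u=Tu_1\Big[\gamma\Big(y+\frac{u_2}{Tu_1}\Big)+\frac{Q_0(u)}{2T^2u_1^2}\gamma''(y)+O(T^{-3})\Big],\qquad Q_0(u)=2u_1u_3-u_2^2 .
\]
Hence, locally uniformly as $T\to\infty$,
\begin{equation}\label{limform}
\Phi(G_T(y)u)\to\varphi(y)Q_0(u),\qquad\varphi=\tfrac12\nabla\Phi(\gamma)\cdot\gamma''\neq0 .
\end{equation}
Let $\Gamma$ be the principal congruence subgroup of level $4$, and let $x_T(y)=G_T(y)^{-1}\Gamma\in\SL_3(\R)/\Gamma$. Let $\mathcal V$ be spanned by $1$, the entries of $G_1^{\pm1}$ and their pairwise products. Choose a compact interval $J\subset I$ as in (A).

\emph{Step 1: a limit measure.} The vectors $G_T^{-1}v$ and $G_T^\top v$ have the coordinates $T(\gamma\times\gamma')\cdot v$ and $T\gamma\cdot v$, respectively. Neither $\gamma$ nor $\gamma\times\gamma'$ lies in a plane through the origin, so (A) applies to $G_T^{-1}$ uniformly in $T\ge1$. By Mahler's criterion, the images of normalized Lebesgue measure on $J$ under $x_T$ converge to a probability measure $\mathfrak m$ along a sequence $T\to\infty$.

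\emph{Step 2: rational points have measure zero.} Call $g\Gamma$ \emph{rational} if $\sigma Q_0\circ g$ has an integer matrix for some $\sigma\ne0$. Then $\sigma^3\in\Z$, so only countably many $\sigma$ occur. Fix one of them, and fix a relatively compact open set $K\subset\SL_3(\R)/\Gamma$. Let $O_\delta$ be the open set of $g\Gamma\in K$ such that $\|Q\circ g^{-1}-\sigma Q_0\|<\delta$ for some integral form $Q$. Here $\|\cdot\|$ is the maximum norm of the matrix. It suffices to show that $\mathfrak m(O_\delta)\to0$ as $\delta\to0$.

Put $\Delta_Q(y)=\|Q\circ G_T(y)-\sigma Q_0\|$. There is $\delta_0\in(0,|\sigma|)$ such that, whenever $x_T(y)\in K$, at most one integral form has $\Delta_Q(y)<\delta_0$. For integral $Q\ne0$ we have $\sup_J\Delta_Q\ge T^2\sup_J|Q(\gamma)|\ge cT^2$. So for large $T$, no $\Delta_Q$ stays below $\delta_0$ on all of $J$.

Let $\delta<\delta_0$ and $x_T(y)\in O_\delta$, with associated form $Q$. Let $J_y$ be the component of $\{\Delta_Q<\delta_0\}\cap J$ containing $y$. Then $\sup_{J_y}\Delta_Q=\delta_0$. By uniqueness, each $y'\in J_y$ with $x_T(y')\in O_\delta$ satisfies $\Delta_Q(y')<\delta$. Since $\Delta_Q$ is good, these $y'$ have measure at most $C(\delta/\delta_0)^\kappa|J_y|$. Any finite family of intervals has a subfamily with the same union and multiplicity at most two. Therefore $\mathfrak m(O_\delta)\le2C(\delta/\delta_0)^\kappa$.

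\emph{Step 3: conclusion.} By Step 2, the support of $\mathfrak m$ contains a point $g_*\Gamma$ which is not rational. Choose $T_l\to\infty$, $y_l\to y_*$ and $\omega_l\in\Gamma$ with $G_{T_l}(y_l)^{-1}\omega_l\to g_*$. Put $Q_*=Q_0\circ g_*$. Suppose that $v\in v_0+4\Z^3$ and $(g_*v)_1>0$. Then the vectors $\omega_lv$ lie in $v_0+4\Z^3$ and tend to infinity in the required direction. By \eqref{limform}, $\Phi(\omega_lv)\to\varphi(y_*)Q_*(v)$. It remains to show that these values $Q_*(v)$ are dense in $\R$.

Use a basis of $\Z^3$ whose first vector is $v_0$. The four vectors $(1,\pm4,0)$ and $(-3,0,\pm4)$ lie in $v_0+4\Z^3$, and their nonnegative combinations fill $\R^3$. Given $\lambda\in\R$, the form
\[
tz_1^2+\tfrac{\lambda-t}{16}z_2^2+\tfrac{\lambda-9t}{16}z_3^2
\]
takes the value $\lambda$ at all four. For a suitable $t>\max(\lambda,0)$ it has the same signature and determinant as $Q_*$. By (B), it is a limit of forms $Q_*\circ\omega$ with $\omega\in\Gamma$. For each such $\omega$, at least one of the four image vectors $v$ satisfies $(g_*v)_1>0$.
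\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Apply Proposition \ref{opp} with $I=(1/\alpha,1)$ and
\[
\gamma(y)=\big(1/\alpha,\,y,\,\Theta(1,y)\big),\quad \Phi(z)=\tfrac1{16}\big(F(z_2,z_3)^2-\alpha^2z_1^2\big),\quad v_0=(0,4\beta,-1).
\]
The determinant is nonzero by \eqref{dTheta}. No quadratic form vanishes on $\gamma$, because $\Theta(1,\cdot)$ is not algebraic. Each $v_l$ has the form $4(\ell,d+\beta,k-\frac14)$ with integers $\ell,d,k$. For large $l$ these are positive, and $d\ge\ell$ because $(d+\beta)/\ell\to\alpha y_*>1$. By Lemma \ref{bessel}, the corresponding eigenvalues converge to $\lambda+\fc(y_*)$. Since $\lambda$ is arbitrary, the spectrum is $\R$.
\end{proof}

\begin{remark}
The same argument shows that the numbers $j_{\ell,k}^2-j_{2\ell,k'}^2$ are dense in $\R$. In particular, the Dirichlet spectrum of the Laplacian on the disk has arbitrarily small positive gaps. Take $16\Phi=F(z_1,z_2)^2-F(2z_1,z_3)^2$, $v_0=(0,-1,-1)$ and $\gamma(t)=(1,\Theta(t,1),\Theta(t,2))$ on a suitable subinterval of $(2,\infty)$. To see that this curve is not algebraic, continue it through the upper half-plane to small $t>0$. There $\pi\Theta(t,\nu)=\mathrm i\big(\nu\log t+\mathrm{const}-\frac{t^2}{4\nu}+O(t^4)\big)$. So $\gamma_3-2\gamma_2$ is not constant, but converges exponentially fast in $|\gamma_2|$ as $t\to0$.
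\end{remark}

\section{Distribution of the Small Eigenvalues}\label{S4}

Fix $m$ and a compact interval $A\subset(1,\infty)$ on which $m+\fc(1/\alpha)\ne0$. Put $\vartheta(\alpha)=\frac1\pi\arccos\frac1\alpha$. For $\delta>0$, let $A_\delta$ be the set of $\alpha\in A$ with $\dist(\alpha,\del A)\ge\delta$ such that $\Theta(\alpha,1)$ is irrational and
\[
\dist(q\vartheta(\alpha),\Z)\ge\delta q^{-2}\qquad\text{for all integers }q\ge1 .
\]
Countably many such sets cover almost all of $(1,\infty)$, so we fix one. Constants may depend on $N,p,m,A,\delta$, but not on $n$.

\begin{lemma}\label{cheb}
There is $C_0$ such that for each $\alpha_*\in A_\delta$ there are pairs $(n,k_0)$ with $n$ arbitrarily large and
\begin{equation}\label{adm}
|j_{n+\beta,k_0}^2+m-\alpha_*^2n^2|\le C_0 .
\end{equation}
\end{lemma}

\begin{proof}
We have $\Theta(\alpha_*n,n+\beta)=n\Theta(\alpha_*,1)-\beta\vartheta(\alpha_*)+O(1/n)$. By Chebyshev's theorem \cite[Theorem 440]{HW}, for irrational $\omega$ and real $b$ there are infinitely many $n$ with $\dist(n\omega-b,\Z)<3/n$. Hence $F(n+\beta,k_0-\frac14)=\alpha_*n+O(1/n)$ for infinitely many $n$ and suitable $k_0$. Now use Lemma \ref{bessel}(ii).
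\end{proof}

Fix $\alpha_*$, $n$ and $k_0$ as in \eqref{adm}, with $n$ large. Put
\[
\nu_0=n+\beta,\qquad t_0=j_{\nu_0,k_0},\qquad r_0=\nu_0/t_0=1/\alpha_*+O(1/n),\qquad\phi=e_{\nu_0,k_0}Y_{(1,0)} .
\]
We replace $\alpha$ by a parameter $\mu$, which may be complex:
\[
\alpha(\mu)^2n^2=t_0^2+m-\mu,\qquad L(\mu)=L_{\alpha(\mu)}+m .
\]
On $\cC_n$, the eigenvalues of $L(\mu)$ are
\[
\lambda_{a,k}=j_{\nu_a,k}^2-h^2t_0^2-(h^2-1)m+h^2\mu ,
\]
and $L(\mu)\phi=\mu\phi$. We call a mode a \emph{multiple} of $\phi$ if $\nu_a=h\nu_0$ and $k-\frac14=h(k_0-\frac14)$. There is one multiple for each $h\equiv1\pmod4$, and $h=1$ gives $\phi$ itself.

\begin{lemma}\label{low}
There are $c_0,\mu_1\in(0,1)$ such that the following holds for $|\mu|\le\mu_1$. The multiples with $h\ge5$ satisfy $|\lambda_{a,k}|\ge c_0h^2$. The modes with $w_a\le n^{1/5}$ which are not multiples satisfy $|\lambda_{a,k}|\ge cn\,w_a^{-2}$.
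\end{lemma}

\begin{proof}
For a multiple, Lemma \ref{bessel}(ii) and the homogeneity of $F$ give
\[
\lambda_{a,k}=-(h^2-1)(m+\fc(r_0))+h^2\mu+O(h^2/n).
\]
This proves the first claim. The other modes with the same $a$ have $|\lambda_{a,k}|\ge cn$, by the spacing of the zeros.

For general $a$, the number $q=\nu_a-h\nu_0=2i-(h-1)\beta$ is an integer of size $O(w_a)$. By \eqref{dTheta} and Lemma \ref{bessel}(i),
\[
\Theta(ht_0,\nu_a)+\tfrac14=hk_0-\tfrac{h-1}4-q\vartheta(\alpha_*)+O(w_a^2/n).
\]
Recall that $h$ is odd. Unless $q=0$ and $h\equiv1\pmod4$, this number has distance at least $cw_a^{-2}$ from $\Z$. By Lemma \ref{bessel}(i), $|j_{\nu_a,k}-ht_0|\ge cw_a^{-2}$ for all $k$, and the second claim follows.
\end{proof}

Next we introduce
\[
W(r)=(|r-r_0|+n^{-2/3})^{-1/4},\qquad Z=\frac{\int_\B\phi^p}{\int_\B\phi^2},\qquad U=\frac{W^{p-2}}Z .
\]
By Lemma \ref{bessel}(iii), $Z\asymp\int_0^1W^pdr$. This is of order $\log n$ for $p=4$ and of order $n^{(p-4)/6}$ for $p>4$. Consequently
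\begin{equation}\label{U}
cn^{-p/6}\le U\le Cn^{1/3},\qquad\int_0^1U(r)|r-y|^{-1/2}dr\le C\quad\text{for all }y .
\end{equation}
We regard $\chi$ as a function of $x/|x|$.

\begin{lemma}\label{weighted}
Let $\mu$ be real with $|\mu|\le\mu_1$, and let $f\in\cC_n$.
\begin{itemize}
\item[(i)] If $f$ only contains modes with $|\lambda_{a,k}|\le n^{9/10}$, then $\int_\B Uf^2\le C\|f\|_2^2$.
\item[(ii)] Fix $H$. If $f$ only contains modes other than $\phi$ with $h\le H$ and $|\lambda_{a,k}|\le c_0$, then $\int_\B U\chi f^2\le o(1)\|f\|_2^2$ as $n\to\infty$, uniformly in $f$ and $\mu$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) At most one $k$ occurs for each $a$, and $U$ is radial. So it suffices to bound $\int Ue_{\nu_a,k}^2r^{N-1}dr$. Let $y=\nu_a/j_{\nu_a,k}$. If $y\le\frac{1+r_0}2$, use Lemma \ref{bessel}(iii) and \eqref{U}. If $y>\frac{1+r_0}2$, then $e_{\nu_a,k}$ is exponentially small for $r\le\frac{1+3r_0}4$, and $U\le C/Z$ for larger $r$. In that case the integral is even $o(1)$.

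(ii) By the last observation we may discard the modes with $y>\frac{1+r_0}2$. By orthogonality we may fix $h$. Let $\mathcal I$ be the set of the remaining indices $i$. It lies in $[cn^{1/5},Cn]$ by Lemma \ref{low}.

Put $g(i)=\Theta\big((\alpha^2\ell^2-m)^{1/2},\ell+2i+\beta\big)+\frac14$. Then $g''\asymp1/n$ in the relevant range, and for $i\in\mathcal I$ the value $g(i)$ is within $C/n$ of an integer $k(i)$. We use Jarn\'ik's three-point argument. For $i_1<i_2<i_3$ in $\mathcal I$, the integer
\[
(i_3-i_2)k(i_1)-(i_3-i_1)k(i_2)+(i_2-i_1)k(i_3)
\]
equals
\[
\tfrac12(i_2-i_1)(i_3-i_2)(i_3-i_1)g''(i_*)+O\big((i_3-i_1)/n\big)
\]
for some intermediate $i_*$. If $i_3-i_1\le cn^{1/3}$, this integer must vanish, which forces $(i_2-i_1)(i_3-i_2)\le C$. So $\mathcal I$ has $O(1)$ points in each interval of length $n^{1/3}$. For every interval $I$ of length $D=\lceil n^{1/2}\log n\rceil$ we obtain
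\begin{equation}\label{window}
\sum_{i\in\mathcal I\cap I}i^{-1/2}\le C\big(n^{-1/10}+D^{1/2}n^{-1/3}\big)=o(1).
\end{equation}

On $[-1,1]$, the monomial $x^n$ is within $2e^{-D^2/(2n)}$ of a polynomial of degree $D$; see \cite{NR}. Hence $\chi$ is uniformly within $o(1)$ of a polynomial of degree $D$ in $\varrho^2$. Multiplication by this polynomial changes $i$ by at most $D$. Split a function $\psi=\sum_{i\in\mathcal I}c_iY_{(h,i)}$ into pieces $\psi_I$ belonging to consecutive intervals of length $D$. Then
\[
\int_\Sp\chi\psi^2\le3\sum_I\int_\Sp\chi\psi_I^2+o(1)\|\psi\|_2^2\le o(1)\|\psi\|_2^2 .
\]
The last step uses the Cauchy--Schwarz inequality, Lemma \ref{sphere}(iii) and \eqref{window}. Apply this to $\psi=f(r,\cdot)$ for each $r$, and use (i).
\end{proof}

The last lemma of this section concerns high frequencies and does not involve $n$. Given $M$, put $R=M^{1/50}$. Call a pair $(\ell,d)$ with $0\le\ell\le d$ \emph{resonant} if $|j_{d+\beta,k}^2-\alpha^2\ell^2+m|\le R$ for some $k$. A \emph{chain} is a finite sequence of resonant pairs whose consecutive members have distance at most $R$ in the maximum norm. An \emph{$M$-bridge} is a chain which starts in $\{d\le M+R\}$ and ends in $\{d\ge2M-2R\}$.

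\begin{lemma}\label{bridge}
For large $M$, the set of $\alpha\in A$ for which there is an $M$-bridge has measure at most $M^{-1/50}$.
\end{lemma}

\begin{proof}
Let $\mathcal N(\alpha)$ be the number of resonant pairs with $M\le d\le2M$ which have another resonant pair within distance $R$. If there is a bridge, then $\mathcal N(\alpha)\ge M/(2R)$.

Divide $A$ into intervals $A'$ of length comparable to $M^{-9/10}$, and fix $\alpha'\in A'$. We claim that all pairs counted by $\mathcal N(\alpha)$, for any $\alpha\in A'$, lie in one set of at most $CM^{19/10}$ pairs. Such a pair has $\ell\asymp M$, and $y=(d+\beta)/(\alpha'\ell)$ is at most $1+CM^{-9/10}$. There are $O(M^{19/10})$ such pairs with $y\ge1-M^{-1/10}$.

Otherwise $\psi=\arccos y\ge M^{-1/20}$. The pair and its neighbor $(\ell+q_1,d+q_2)$ then both belong to indices $k\ge cM^{17/20}$. By Lemma \ref{bessel}(i), at both of them $\Theta(\alpha\ell,d+\beta)+\frac14$ is within $CM^{-17/20}$ of an integer. The second derivatives of $\Theta$ are $O(M^{-19/20})$ in this region. Subtracting and using \eqref{dTheta}, we find
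\[
|\alpha'q_1\sin\psi-q_2\psi-\pi q_3|\le CM^{-4/5}
\]
with integers $q_1,q_2,q_3=O(R)$ and $(q_1,q_2)\ne(0,0)$. The function of $\psi$ on the left is either linear with slope at least one in modulus, or has second derivative at least $cM^{-1/20}$ in modulus. So for each triple, $\psi$ lies in at most two intervals of length $CM^{-3/8}$. This leaves $O(R^3M^{2-3/8})$ pairs, and the claim follows.

Since the zeros are separated, a fixed pair is resonant for a set of $\alpha\in A'$ of measure at most $C|A'|R/M$. Hence $\int_A\mathcal N\,d\alpha\le CRM^{9/10}$. By Markov's inequality, bridges occur on a set of measure at most $CR^2M^{-1/10}=CM^{-3/50}$.
\end{proof}

\section{Construction of Rotating Waves}\label{S5}

We keep the notation of Section \ref{S4} and look for zeros in $\cC_n$ of
\[
\cF(u,\mu)=L(\mu)u-\mu Z^{-1}u^{p-1}.
\]
If $\mu>0$ and $\cF(u,\mu)=0$, then $(\mu/Z)^{1/(p-2)}u$ solves \eqref{red} with $\alpha=\alpha(\mu)$. Let $X=W^{2,N}(\B)\cap H_0^1(\B)\cap\cC_n$, which embeds into $L^\infty(\B)$. The first step is an approximate solution of arbitrary polynomial accuracy.

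\begin{proposition}\label{approx}
For every $S$ there are $\mu_2\in(0,\mu_1)$ and $C$ with the following property. For large $n$ there is a holomorphic map $\mu\mapsto u_0\in X$ on $\{|\mu|<\mu_2\}$, real for real $\mu$, such that $u_0$ has degree at most $n^2$ and
\[
|u_0-\phi|\le C|\mu|W,\quad|\del_\mu u_0|\le CW,\quad|\langle u_0,\phi\rangle|\ge\tfrac12\|\phi\|_2^2,\quad\|\cF(u_0,\mu)\|_N\le n^{-2S}.
\]
\end{proposition}

\begin{proof}
Let $s$ be a large integer. We consider functions $u=\sum_{w_a\le n^{1/40}}f_a(r)Y_a$ with the norm
\[
\|u\|=\sum_aw_a^s\|f_a/W\|_\infty .
\]
Then $\|\phi\|\le C$, and $|u|\le C\|u\|W$ by Lemma \ref{sphere}(i). If $\|u\|\le1$, Lemma \ref{sphere}(ii) gives
\begin{equation}\label{gb}
Z^{-1}u^{p-1}=\sum_bg_b(r)Y_b,\qquad|g_b|\le Cw_b^{-s}\,UW .
\end{equation}
Let $\mathcal G(\mu)$ discard the harmonics with $w_b>n^{1/40}$ and the mode $\phi$, and then apply $L(\mu)^{-1}$. We claim that $\|\mathcal G(\mu)(Z^{-1}u^{p-1})\|\le C$ for $|\mu|\le\mu_1$.

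The radial part $e$ of a multiple of $\phi$ satisfies $|e|\le Ch^{1/6}W$ by Lemma \ref{bessel}(iii). Also $\int_0^1UW^2dr\le C$. By Lemma \ref{low}, the multiples contribute at most $C\sum_hh^{1/3-2}\le C$ to the norm.

Now fix $b$. Let $g$ be $g_b$ with the component along a multiple removed, if there is one. The corresponding radial function $f$ solves
\[
-f''-\tfrac{N-1}rf'+\Big(\tfrac{d(d+N-2)}{r^2}-\alpha^2\ell^2+m\Big)f=g,\qquad f(0)=f(1)=0 .
\]
Lemma \ref{low} and \eqref{U} give $\|f\|_2\le Cw_b^{-s}n^{1/3-19/20}$. Testing the equation with $\bar f$ shows that $\|f'\|_2$ obeys the same bound multiplied by $C\ell$, where $\ell\le n^{41/40}$. For $r\ge r_0/2$ we have $|f(r)|^2\le C\|f\|_2\|f'\|_2$, and so $|f(r)|\le Cw_b^{-s}n^{-1/10}$. For $r\le r_0/2$, the real part of the zeroth order coefficient is at least $\ell^2$, and $|g|\le Cw_b^{-s}$. The maximum principle extends the bound to these $r$. There are at most $n^{1/20}$ indices $b$, so the claim follows.

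We now solve the system
\[
u=\tau\phi+v,\qquad v=\mu\,\mathcal G(\mu)(Z^{-1}u^{p-1}),\qquad\tau=\frac{\langle u^{p-1},\phi\rangle}{Z\|\phi\|_2^2}.
\]
Both right-hand sides are polynomial in $u$ and holomorphic in $\mu$, with bounds independent of $n$. For $\mu=0$ the system reduces to $v=0$ and $\tau=\tau^{p-1}$, and $\tau=1$ is a nondegenerate solution. The implicit function theorem yields $u_0(\mu)$ on a disk independent of $n$, with $\|u_0-\phi\|\le C|\mu|$ and $\|\del_\mu u_0\|\le C$. Elliptic regularity shows that $u_0\in X$.

Finally, $\cF(u_0,\mu)=-\mu\sum_{w_b>n^{1/40}}g_bY_b$, and this function has degree at most $n^2$. By \eqref{gb} it is bounded by $Cn^{C(N,p)-s/40}$. It remains to take $s$ large.
\end{proof}

Let $\Pi_M$ be the projection of $\cC_n$ onto the functions of degree at most $2M$. For a potential $V$ which preserves $\cC_n$, let $\cL_M=\Pi_M(L(\mu)-V)$, acting on the range of $\Pi_M$. Put
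\[
V_0=(p-1)Z^{-1}\phi^{p-2},\qquad\text{so that}\qquad0\le V_0\le CU\chi .
\]
The next lemma shows that the small eigenvalues of $\cL_M$ increase with $\mu$.

\begin{lemma}\label{trans}
Given $C_*$, the following holds if $\mu_0>0$ is small and $n$ is large, depending on $\mu_0$. Let $\mu\in[\mu_0,2\mu_0]$ and $M\ge n$. Let $V,V'$ be real with
\begin{equation}\label{Vhyp}
|V-\mu V_0|\le C_*\mu^2U,\qquad|V'-V_0|\le C_*\mu U .
\end{equation}
If $\cL_M\xi=\sigma\xi$ with $\|\xi\|_2=1$ and $|\sigma|\le1/n$, then
\[
n^{-2}\|\del_\theta\xi\|_2^2-\int_\B V'\xi^2\ge\tfrac12 .
\]
\end{lemma}

\begin{proof}
Let $H\ge p$ be a constant to be chosen. According to the modes, split
\[
\xi=\xi_{\rm far}+\xi_{\rm mid}+\xi_\phi+\xi_{\rm low}+\xi_{\rm high}.
\]
The first part contains the modes with $|\lambda_{a,k}|>n^{9/10}$. The second contains those with $c_0<|\lambda_{a,k}|\le n^{9/10}$, and the third is the component along $\phi$. The remaining modes belong to $\xi_{\rm low}$ if $h\le H$ and to $\xi_{\rm high}$ if $h>H$. The constants $C$ below do not depend on $H$.

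Since $|V|\le Cn^{1/3}$, the equation gives $\|\xi_{\rm far}\|_2\le Cn^{1/3-9/10}$. Hence $\|U^{1/2}\xi_{\rm far}\|_2\le Cn^{-2/5}$. By Lemma \ref{weighted}(i) we get $\|U^{1/2}\xi\|_2\le C$. By the same lemma and duality, the projection of $V\xi$ onto the modes with $|\lambda_{a,k}|\le n^{9/10}$ has norm at most $C\mu$. Therefore $\|\xi_{\rm mid}\|_2\le C\mu$. Together with Lemma \ref{weighted}(ii), this shows
\begin{equation}\label{rest}
\|V_0^{1/2}(\xi_{\rm far}+\xi_{\rm mid}+\xi_{\rm low})\|_2\le C\mu+o(1).
\end{equation}

Testing the equation with $\phi$ gives
\[
(\mu-\sigma)\langle\xi,\phi\rangle=\mu\langle V_0\xi,\phi\rangle+O(\mu^2)\|\phi\|_2 .
\]
Here $\langle V_0\xi_\phi,\phi\rangle=(p-1)\langle\xi,\phi\rangle$. Also $\langle V_0\xi_{\rm high},\phi\rangle=0$, because $V_0\phi$ only contains harmonics with $h\le p-1$. With \eqref{rest} we obtain $\|\xi_\phi\|_2\le C\mu+o(1)$. Consequently
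\[
\int_\B V'\xi^2\le C_1\|\xi_{\rm high}\|_2^2+C\mu+o(1),
\]
with $C_1$ independent of $H$. On the other hand, $n^{-2}\|\del_\theta\xi\|_2^2\ge1+(H^2-1)\|\xi_{\rm high}\|_2^2$. Choose $H$ with $H^2-1\ge C_1$.
\end{proof}

In the absence of bridges, an $L^2$-bound for $\cL_M^{-1}$ provides an almost exact right inverse of the untruncated operator.

\begin{lemma}\label{inverse}
There is $C_2=C_2(N)$ such that the following holds for large $M\ge n$. Suppose that $|\mu-\mu'|\le M^{-3}$ for a real $\mu'$ with $|\mu'|\le\mu_1$, and that there is no $M$-bridge for $\alpha(\mu')$. Let $V$ have degree at most $D=pM^{1/100}$, and assume $\|V\|_\infty\le R/4$ and $\|\cL_M^{-1}\|_{L^2\to L^2}\le2M^5$. If $f\in\cC_n$ has degree at most $M$, then $\xi=\cL_M^{-1}f$ satisfies
\[
\|\xi\|_X\le M^{C_2}\|f\|_N,\qquad\|(L(\mu)-V)\xi-f\|_N\le e^{-M^{1/200}}\|f\|_N .
\]
\end{lemma}

\begin{proof}
The operators $\Pi_M$ and $\del_\theta^2\Pi_M$ act in the angular variables, with kernels bounded by a power of $M$. Elliptic regularity therefore gives $\|\xi\|_X\le M^{C(N)}(\|f\|_N+\|\xi\|_N)$. The first estimate follows by interpolating $\|\xi\|_N$ between $\|\xi\|_2$ and $\|\xi\|_\infty$.

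Let $\mathcal J$ consist of the pairs with $d\le M$ and of the members of all chains starting in $\{d\le M+R\}$. Since there is no bridge, $\mathcal J\subset\{d<2M-2R\}$. Let $\rho$ denote the distance to $\mathcal J$. A pair with $0<\rho\le R$ is not resonant, so all its eigenvalues have modulus at least $R/2$. Moreover, $f$ has no component there.

Let $P_l$ be the projection onto the pairs with $|\rho-R/2|\le lD$. As long as $lD<R/2$, the equation gives
\[
\|P_l\xi\|_2\le\tfrac2R\|P_lV\xi\|_2\le\tfrac12\|P_{l+1}\xi\|_2 .
\]
Hence $\|P_1\xi\|_2\le2^{-R/(4D)}\|\xi\|_2$.

Let $Q$ be the projection onto the pairs with $\rho>R/2$. Then $\cL_MQ\xi=\Pi_M[Q,V]P_1\xi$, and so $\|Q\xi\|_2\le M^6\,2^{-R/(4D)}\|\xi\|_2$. Finally,
\[
(L(\mu)-V)\xi-f=-(1-\Pi_M)V\xi=-(1-\Pi_M)VQ\xi .
\]
This function is $O(e^{-cM^{1/100}}\|f\|_N)$ in $L^2$, and it is at most $M^C\|f\|_N$ in $L^\infty$. Interpolation gives the second estimate.
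\end{proof}

\begin{proposition}\label{exact}
There is $\mu_0>0$ such that for large $n$ there is a Borel set $G\subset[\mu_0,2\mu_0]$ with $|G|\ge\mu_0/2$ and the following property. For each $\mu\in G$, problem \eqref{red} with $\alpha=\alpha(\mu)$ has a nonzero solution in $\cC_n\cap C^\infty(\overline\B)$.
\end{proposition}

\begin{proof}
Choose $S$ large, depending only on $N$ and $p$, and let $u_0$ be given by Proposition \ref{approx}. Choose $\mu_0<\mu_2/4$ as in Lemma \ref{trans}, with $C_*$ large in terms of the constant in Proposition \ref{approx}. Put
\[
D_0=n^2,\qquad D_{q+1}=D_q^{101},\qquad\eps_q=D_q^{-S-q},\qquad G_0=[\mu_0,2\mu_0].
\]
We construct Borel sets $G_0\supset G_1\supset\cdots$ and functions $u_q\in X$ of degree at most $D_q$. The function $u_q$ will be holomorphic on the complex $D_q^{-8}$-neighborhood $\Omega_q$ of $G_q$ and real for real $\mu$. We require
\begin{equation}\label{ind}
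\|\cF(u_q,\mu)\|_N\le\eps_q\ \text{ on }\Omega_q,\qquad\|u_{q+1}-u_q\|_X\le\eps_q^{1/2}\ \text{ on }\Omega_{q+1}.
\end{equation}

Suppose that $u_0,\dots,u_q$ have been constructed, and put $V=(p-1)\mu Z^{-1}u_q^{p-2}$. By \eqref{ind} and Cauchy's estimate, $u_q-u_0$ and its $\mu$-derivative are bounded by $n^{-2p}$ within distance $\frac12D_q^{-8}$ of $G_q$, provided $S$ is large. In view of \eqref{U}, the bounds \eqref{Vhyp} hold with $V'=\del_\mu V$ at all such points of $G_0$. At the complex ones we still have $|V|+|\del_\mu V|\le Cn^{1/3}$.

\emph{Step 1: removal of parameters.} Let $M_l=(2p)^lD_q^{100}$ for $0\le l<400$. Let $G_{q+1}$ be the set of $\mu\in G_q$ such that, for each $l$, there is no $M_l$-bridge and $\|\cL_{M_l}^{-1}\|\le M_l^5$. By Lemma \ref{bridge}, the first condition removes a set of measure at most $Cn^2D_q^{-2}\le CD_q^{-1}$.

For the second condition, cover $G_q$ by $O(D_q^8)$ subintervals of $G_0$ of length at most $\frac14D_q^{-8}$, each of which meets $G_q$. On each of them, $\cL_M$ with $M=M_l$ is an analytic family of self-adjoint operators which are bounded below and have compact resolvent. Its derivative is $-n^{-2}\del_\theta^2-\Pi_M\del_\mu V$. By analytic perturbation theory and Lemma \ref{trans}, each eigenvalue, numbered in increasing order, has derivative at least $\frac12$ almost everywhere while its modulus is at most $1/n$. So it lies in $[-M^{-5},M^{-5}]$ on a set of measure at most $4M^{-5}$. By the min-max principle, only the first $O(M^3)$ eigenvalues can be that small. Altogether $|G_q\setminus G_{q+1}|\le CD_q^{-1}$.

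\emph{Step 2: the correction.} We have $\|\del_\mu\cL_{M_l}\|\le CM_l^2$. By a Neumann series, $\|\cL_{M_l}^{-1}\|\le2M_l^5$ on $\Omega_{q+1}$, and Lemma \ref{inverse} applies there. Keeping $V$ fixed, define
\[
u^{(0)}=u_q,\qquad u^{(l+1)}=u^{(l)}+\xi_l,\qquad\xi_l=-\cL_{M_l}^{-1}\cF(u^{(l)},\mu),\qquad u_{q+1}=u^{(400)} .
\]
Inductively, $\cF(u^{(l)},\mu)$ has degree at most $M_l$. Thus $u_{q+1}$ has degree at most $D_{q+1}$. Put $\rho_l=\|\cF(u^{(l)},\mu)\|_N$. Lemma \ref{inverse} and Taylor's formula give
\[
\|\xi_l\|_X\le D_{q+1}^{C_2}\rho_l,\qquad\rho_{l+1}\le e^{-D_q^{1/2}}\rho_l+Cn^p\|\xi_l\|_X\sum_{l'\le l}\|\xi_{l'}\|_X .
\]
For large $S$, induction on $l$ yields $\rho_{l+1}\le\eps_q^{1/2}\rho_l$. Hence $\rho_{400}\le\eps_q^{201}\le\eps_{q+1}$ and $\sum_l\|\xi_l\|_X\le\eps_q^{1/2}$. This is \eqref{ind}.

\emph{Step 3: the limit.} The set $G=\bigcap_qG_q$ has measure at least $\mu_0-Cn^{-2}$. For $\mu\in G$, the functions $u_q$ converge in $X$ to a zero $u$ of $\cF$. Since $|\langle u_0,\phi\rangle|\ge\frac12\|\phi\|_2^2$ and $\|\phi\|_2=n^{-\beta/2}$, we have $u\neq0$ if $S$ is large. For every $k$, Bernstein's inequality in $\theta$ gives
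\[
\sum_q\|\del_\theta^k(u_{q+1}-u_q)\|_{W^{2,N}}\le C\sum_qD_{q+1}^k\eps_q^{1/2}<\infty .
\]
So all $\del_\theta^ku$ are H\"older continuous on $\overline\B$ and vanish on $\del\B$. They satisfy
\[
-\Delta\del_\theta^ku=\del_\theta^k\big(\mu Z^{-1}u^{p-1}-mu-\alpha^2\del_\theta^2u\big).
\]
Applying Schauder estimates repeatedly, for all $k$ at once, we obtain $u\in C^\infty(\overline\B)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Fix $n_0$. Let $E$ be the union of the sets $\alpha(G)$ from Proposition \ref{exact}, taken over all sufficiently large $n\ge n_0$ and all $k_0$ such that \eqref{adm} holds for some $\alpha_*\in A_\delta$. This is a countable union, so $E$ is measurable.

Let $\alpha_*\in A_\delta$. By Lemma \ref{cheb} and Proposition \ref{exact}, there are arbitrarily large $n$ with
\[
\big|E\cap(\alpha_*-Cn^{-2},\alpha_*+Cn^{-2})\big|\ge cn^{-2}.
\]
Hence $A_\delta\setminus E$ has no point of density, and it is a null set by Lebesgue's density theorem.

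Since $n_0$ was arbitrary, almost every $\alpha\in A_\delta$ admits nonzero smooth solutions in $\cC_n$ for infinitely many $n$. Their lowest angular frequency is at least $n$, and it is invariant under the rotations $\mathcal R_\theta$. So they depend on $\theta$, and infinitely many of them are distinct modulo these rotations. As countably many sets $A_\delta$ cover almost all of $(1,\infty)$, the theorem follows.
\end{proof}

\end{document}
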